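\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{titlesec}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{1em}{}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{statement}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Complex}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\bn}{\mathbf n}
\newcommand{\be}{\mathbf e}

\title{Stability of relative equilibria of generalized rigid body:\\ universality and undecidability}
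\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the regular stationary rotations of a multidimensional rigid body, stability is decided by algebraic inequalities. We determine what replaces this for Arnold's generalized rigid body. A subset of $\R^d$ is the stability domain of an affine family of stationary rotations if and only if it is a $G_\delta$ set, and for one fixed body with rational data the stability problem is undecidable, in fact $\Pi^0_3$-complete. Both results hold already for nondegenerate minima of the energy on coadjoint orbits.
\end{abstract}

\section{Introduction}

\subsection{Multidimensional rigid body}
A free $n$-dimensional rigid body with mass tensor $J$ obeys the equations
\begin{equation}\label{top}
\dot M=[M,\Omega],\qquad M=\Omega J+J\Omega,\qquad M,\Omega\in\so(n).
\end{equation}
Their equilibria are called stationary rotations, or relative equilibria. The body is asymmetric if the eigenvalues of $J$ are distinct. For $n=3$, the stable rotations of such a body are those about the two extreme axes. The case $n=4$ was treated by Feh\'er and Marshall \cite{FM}.

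For arbitrary $n$, Izosimov \cite{Izo1,Izo2} found all stable rotations among the regular ones, that is, among those whose planes of rotation are spanned by principal axes. He assigns to a rotation a diagram of parabolas and lines, and stability is read off from their intersection points. The proof rests on the integrability of \eqref{top}, which is due to Manakov \cite{Man}.

\subsection{Generalized rigid body}
The natural setting for the stability problem was given by Arnold \cite{Arn66}. A \emph{generalized rigid body} is a finite-dimensional real Lie algebra $\g$ with a symmetric positive-definite inertia operator $\mathbb I\colon\g\to\g^*$. Its Euler equation is
\begin{equation}\label{euler}
\langle\dot M,X\rangle=\langle M,[\Omega,X]\rangle\quad\text{for all }X\in\g,\qquad M=\mathbb I\,\Omega.
\end{equation}
This is the reduced geodesic equation of a left-invariant Riemannian metric, and \eqref{top} is a special case. The flow of \eqref{euler} preserves the energy $H=\frac12\langle M,\Omega\rangle$ and the coadjoint orbits. If $\g$ is unimodular, it also preserves volume. The problem is to tell which equilibria of \eqref{euler} are Lyapunov stable in $\g^*$.

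\subsection{Stability for the generalized rigid body}
Arnold \cite{Arn66} proved that a nondegenerate extremum of the energy on a coadjoint orbit is stable, provided that the orbits form a regular foliation near it. For compact groups this proviso can be dropped \cite{Mon}. In general it cannot, and Weinstein \cite{Wei} pointed out the need for a theory that covers singular orbits. Sufficient conditions were later obtained by Leonard and Marsden \cite{LM}, Patrick, Roberts and Wulff \cite{PRW}, and Ortega, Planas-Bielsa and Ratiu \cite{OPR}, and for bi-Hamiltonian systems in \cite{Izo1}. Complete answers are known for special bodies. For instance, Nguyen and Nikolayevsky \cite{NN} settled all algebras of dimension three and the unimodular ones of dimension four.

We show that the general problem has no effective solution, and we measure exactly how complicated it is. The set of stable rotations in a family is always a countable intersection of open sets. It turns out that there is no other restriction. Likewise, the definition of stability has three alternating quantifiers, and none of them can be removed. This is so even for rotations which satisfy every hypothesis of Arnold's theorem except the regularity of the orbit.

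\subsection{Stability as a decision problem}
For general vector fields, Arnold \cite{Arn70} and Il'yashenko \cite{Ily} showed that stability admits no algebraic and no analytic criterion. Arnold \cite{Arn76} then asked whether it can be decided by an algorithm. Da Costa and Doria \cite{dCD} gave a negative answer for fields written in elementary functions. For polynomial fields, the negative answer was obtained recently by Korda \cite{Kor}; see also \cite{SLL} for asymptotic stability.

The fields in \cite{Kor} have high odd degree, and they suppress errors of computation by relaxation. Our equations are quadratic, Hamiltonian and volume-preserving, and all their solutions are bounded. They have no attractors, so a different mechanism is required. We encode the computation in the way in which coadjoint orbits pass through a fixed semialgebraic set.

\subsection{Structure of the paper}
Section \ref{main} states the results and gives examples. In Section \ref{mazes} we introduce mazes and associate a rigid body with each of them. Sections \ref{instab} and \ref{stab} prove that a rotation of this body is unstable exactly when the maze can be passed. In Section \ref{machine} we build a maze from a counter machine. The main theorems are deduced in Section \ref{proofs}. The appendix contains the proof of a classical lemma on motion in a potential well.

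\section{Main results}\label{main}

\subsection{Stationary rotations}
Throughout the paper, stability means Lyapunov stability in $\g^*$, and $\N=\{0,1,2,\dots\}$.

\begin{definition}
A \emph{family} of stationary rotations of a generalized rigid body is an injective affine map $a\mapsto M(a)$ from $\R^d$ to $\g^*$ whose values are equilibria of \eqref{euler}. Its \emph{stability domain} is the set of $a$ for which $M(a)$ is stable.
\end{definition}

A body is \emph{rational} if its structure constants and the entries of $\mathbb I$ are rational in some basis. A family is \emph{rational} if, in such a basis, the map $M(a)$ also has rational coefficients.

\begin{definition}
A rational family is \emph{admissible} if
\begin{enumerate}
\item the algebra $\g$ is two-step solvable and unimodular;
\item for every $a$, the restriction of $H$ to the coadjoint orbit of $M(a)$ has a minimum at $M(a)$ with positive-definite Hessian.
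\end{enumerate}
\end{definition}

In particular, every rotation of an admissible family is stable with respect to perturbations within its own orbit.

\subsection{Stability domains}
A $G_\delta$ set is a countable intersection of open sets.

\begin{theorem}\label{thmDomains}
Let $d\ge1$.
\begin{enumerate}
\item The stability domain of any $d$-parameter family of stationary rotations is a $G_\delta$ subset of $\R^d$.
\item Every $G_\delta$ subset of $\R^d$ is a stability domain, and one body serves for all of them. More precisely, there is an admissible family $M(a,b)$, $a\in\R^d$, $b\in\R$, such that for every $G_\delta$ set $S\subset\R^d$ there exists $b$ with
$$S=\{a\in\R^d : M(a,b)\text{ is stable}\}.$$
\end{enumerate}
\end{theorem}

A set $S\subset\N$ is of class $\Pi^0_3$ if $S=\{a:\forall m\,\exists l\,\forall k\ P(a,m,l,k)\}$ for a decidable relation $P$ on $\N^4$.

\begin{theorem}\label{thmDecision}
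For a set $S\subset\N$, the following conditions are equivalent.
\begin{enumerate}
\item $S$ is of class $\Pi^0_3$.
\item $S=\{a\in\N : M(a)\text{ is stable}\}$ for a rational one-parameter family.
\item $S=\{a\in\N : M(a)\text{ is stable}\}$ for an admissible one-parameter family.
\end{enumerate}
In particular, there is an admissible family for which stability of $M(a)$, $a\in\N$, is a $\Pi^0_3$-complete problem, and so cannot be decided by an algorithm.
\end{theorem}

The same phenomena occur for the body \eqref{top} once its angular velocity is confined to a subspace $D\subset\so(n)$. This is the multidimensional Suslov problem \cite{FK}, whose equations are
\begin{equation}\label{suslov}
\Omega\in D,\qquad \operatorname{Tr}\bigl((\dot M-[M,\Omega])X\bigr)=0\quad\text{for all }X\in D,\qquad M=\Omega J+J\Omega.
\end{equation}

\begin{theorem}\label{thmSuslov}
The Euler equation of any rational generalized rigid body is taken, by a rational linear isomorphism and a constant rescaling of time, to the Suslov problem \eqref{suslov} for an asymmetric body with rational $J$ and $D$. Hence every $G_\delta$ set is a stability domain in such a Suslov problem, and for one of these problems stability of stationary rotations is undecidable.
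\end{theorem}

\begin{remark}
The algebras we construct have large dimension, which we do not estimate. It is essential that they have coadjoint orbits which are not semialgebraic. We do not settle whether stability is decidable for the \emph{unconstrained} equation \eqref{euler} on $\so(n)$ with an arbitrary inertia operator. There, nondegenerate minima are always stable, so our method does not apply.
\end{remark}

\subsection{Examples}\quad

\begin{example}[Multidimensional rigid body]
The regular rotations of an asymmetric body \eqref{top} with prescribed planes form a family, parametrized by the angular velocities. By \cite{Izo1,Izo2}, its stability domain is semialgebraic.
\end{example}

\begin{example}[Irrational parameters]
There is a line of stationary rotations on which $M(a)$ is stable if and only if $a$ is irrational. The irrationals may be replaced by the Liouville numbers, or by any open or closed set. On the other hand, no line of rotations is stable exactly at the rationals, since $\Q$ is not a $G_\delta$ set.
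\end{example}

\begin{example}[Sufficient conditions]
Both the halting set and its complement are of class $\Pi^0_3$. So, for the complete problem of Theorem \ref{thmDecision}, neither the stable nor the unstable rotations can be enumerated. Every method of proving stability whose certificates can be checked by a finite computation therefore fails for some stable $M(a)$, $a\in\N$. The same holds for methods of proving instability.
\end{example}

\section{Mazes and stability}\label{mazes}

\subsection{Basic notions}
Let $V_0$ be a coordinate space with the standard norm, and let $w$ be its first coordinate. Let $A_1,\dots,A_k$ be commuting rational matrices acting on $V_0$ such that $w\circ A_l=\chi_lw$ for some numbers $\chi_l$. Put $\rho_0(t)=\exp\sum t_lA_l$. An \emph{orbit path} is a path $x(\tau)=\rho_0(t(\tau))x_0$, $0\le\tau\le1$, where $t(\tau)$ is continuous. The sign of $w$ is constant along an orbit path.

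\begin{definition}
A \emph{maze} consists of an action $\rho_0$ as above and a set $Z\subset V_0\times\R^d$ such that
\begin{enumerate}
\item $Z=\bigcup_i\bigcap_j\{g_{ij}(x,a)\ge0\}$ for finitely many polynomials $g_{ij}$ with rational coefficients;
\item every section $Z_a=\{x:(x,a)\in Z\}$ meets the hyperplane $w=0$ exactly at the origin.
\end{enumerate}
\end{definition}

\begin{definition}
An \emph{$(\eps,\delta)$-escape} along $Z_a$ is an orbit path such that
$$|x(0)|\le\eps,\qquad |x(1)|=\delta,\qquad |x(\tau)|\le\delta\ \text{ and }\ \dist(x(\tau),Z_a)\le\eps\ \text{ for all }\tau.$$
The section $Z_a$ is \emph{passable} if, for some $\delta>0$, there are $(\eps,\delta)$-escapes with arbitrarily small $\eps$.
\end{definition}

By cutting the paths short, $\delta$ can be replaced by any smaller positive number. The main results follow from the next two theorems.

\begin{theorem}\label{thmReduction}
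For every maze there is an admissible family $M(a)$, $a\in\R^d$, such that $M(a)$ is unstable if and only if $Z_a$ is passable.
\end{theorem}

\begin{theorem}\label{thmMaze}
Let $(m_j,r_j)\in\N\times\Q^d$, $j\ge1$, be a computable sequence. There is a maze such that $Z_a$ is passable if and only if, for some $m\in\N$, a subsequence converges to $(m,a)$.
\end{theorem}

In the rest of this section we construct the family of Theorem \ref{thmReduction}.

\subsection{Rigid bodies on semidirect products}
Let $C_1,\dots,C_n$ be commuting operators on a vector space $W$. Define a Lie algebra $\g=\R^n\ltimes W^*$ by
$$[\be_l,\lambda]=\lambda\circ C_l\quad(\lambda\in W^*),\qquad [\R^n,\R^n]=[W^*,W^*]=0.$$
It is two-step solvable, and it is unimodular if all $C_l$ are traceless. Write points of $\g^*$ as $(p,u)\in\R^n\times W$. Let $H=\frac12|p|^2+U(u)$, where $U$ is a positive-definite quadratic form. Since $\Omega=\dd H$, equation \eqref{euler} becomes
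$$\dot u=\sum p_lC_lu,\qquad \dot p_l=-\dd U(u)(C_lu).$$
This gives the following.

\begin{statement}\label{newton}
Fix $u_0\in W$ and put $u(t)=\exp(\sum t_lC_l)u_0$. If $t(\tau)$ is a motion of a unit mass in $\R^n$ in the potential $U(u(t))$, then $(\dot t,u(t))$ solves \eqref{euler}. The solution with initial value $(p_0,u_0)$ is obtained by taking $t(0)=0$, $\dot t(0)=p_0$.
\end{statement}

\subsection{An equation for the maze}
We first replace the inequalities defining $Z$ by one equation which does not contain $a$.

\begin{statement}\label{slack}
There are a rational polynomial $f(x,y,z)\ge0$ on $V_0\times\R^d\times\R^\mu$ with $f(0,0,0)=0$, and continuous maps $z_a\colon V_0\to\R^\mu$ with $z_a(0)=0$, such that
\begin{enumerate}
\item if $x\in Z_a$, then $f(x,a|x|^2,z_a(x))=0$;
\item if $f(x,a|x|^2,z)=0$, then $x\in Z_a$ and $|z|=|z_a(x)|$.
\end{enumerate}
\end{statement}

\begin{proof}
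Let $h$ exceed the degrees of all $g_{ij}$. Then $P_{ij}(x,y)=|x|^{2h}g_{ij}(x,y/|x|^2)$ is a polynomial which vanishes at $x=0$. Put
$$f=\sum_{i,j}\bigl(z_{ij}^4-P_{ij}^2\bigr)^2+\prod_i\sum_j\bigl(z_{ij}^2-P_{ij}\bigr)^2,\qquad z_a(x)_{ij}=\bigl|P_{ij}(x,a|x|^2)\bigr|^{1/2}.$$
The equation $f=0$ says that $z_{ij}^2=|P_{ij}|$ for all $i,j$, and that for some $i$ all $P_{ij}$ are nonnegative. For $y=a|x|^2$, the last condition means that $x=0$ or $x\in Z_a$. Since $0\in Z_a$, both claims follow.
\end{proof}

Let $V=V_0\times\R^d\times\R^\mu\times\R\times\R$, with points $v=(x,y,z,s,x_*)$, and let $N=\dim V$. Define $G_a\colon V\to\R^{d+1}$ by
$$G_a(v)=\bigl(y-a|x|^2,\ f(x,y,z)+s^2+x_*^2\bigr).$$

Extend each $A_l$ to $V$ as follows. It multiplies $(y,z,s)$ by $\chi_l$, and it multiplies $x_*$ by the rational number which makes the total trace zero. Further, for each basis vector $\be$ of the $(y,z,s)$-space, take the operator $v\mapsto w(x)\be$. All these operators are rational and traceless. They commute, because $w\circ A_l=\chi_lw$. Let $K$ be their number, and let $\rho$ be the action of $\R^K$ on $V$ which they generate.

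The added operators shift $(y,z,s)$ by $w(x)$ times an arbitrary vector. So we have the following.

\begin{statement}\label{lift}
Let $x(\tau)$ be an orbit path with $w\ne0$, and let $y(\tau),z(\tau),s(\tau)$ be continuous. Then $(x,y,z,s,0)(\tau)=\rho(t(\tau))v_0$ for some $v_0\in V$ and some continuous $t(\tau)$. At each point of this path, the $(y,z,s)$-space is tangent to the orbit of $\rho$.
\end{statement}

\subsection{The rigid body of a maze}
Put $E=V\times\R^{d+1}$, and regard $V$ as a subspace of $E$. For $\varphi\in\R^N$, let $\sin\varphi\in V$ be taken coordinatewise, and set
$$\Phi_a(\varphi)=\bigl(\sin\varphi,\ G_a(\sin\varphi)\bigr)\in E.$$
Let $\mathcal T$ be the space of trigonometric polynomial maps $\R^N\to E$ of bounded degree, the bound being large enough for $\mathcal T$ to contain all $\Phi_a$. Denote by $\|\Phi\|^2$ the mean value of $|\Phi|^2$.

Apply the semidirect product construction to $W=V\times\mathcal T$. The operators are the $K$ generators of $\rho$, acting on $V$, and the $N$ derivatives $\partial/\partial\varphi_j$, acting on $\mathcal T$. Points of $\g^*$ are triples $(p,v,\Phi)$. Define
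$$2H=|p|^2+|\Phi(0)-v|^2+\|\Phi\|^2,\qquad M(a)=(0,0,\Phi_a).$$
The form $H$ is positive-definite and rational. The term $\|\Phi\|^2$ does not change under shifts of $\varphi$. So, by Proposition \ref{newton}, the solutions of \eqref{euler} are the curves
\begin{equation}\label{solution}
\bigl((\dot t,\dot\varphi),\ \rho(t)v_0,\ \Phi(\,\cdot+\varphi)\bigr),
\end{equation}
where $v_0\in V$ and $\Phi\in\mathcal T$ are constant, and $(t,\varphi)\in\R^{K+N}$ moves in the potential
\begin{equation}\label{potential}
\tfrac12\,|\Phi(\varphi)-\rho(t)v_0|^2.
\end{equation}
In mechanical terms, two points of $E$ are joined by a spring. One moves along an orbit of $\rho$, and the other along the image of a torus.

\begin{statement}
The points $M(a)$ form an admissible family.
\end{statement}

\begin{proof}
The map $a\mapsto\Phi_a$ is affine, rational and injective, and all the operators are rational and traceless. Since $\Phi_a(0)=0$, the point $M(a)$ is an equilibrium.

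The differential $\dd\Phi_a(0)$ is injective. Hence the coadjoint orbit of $M(a)$ consists of the points $((0,p'),0,\Phi_a(\,\cdot+\varphi))$ with $p',\varphi\in\R^N$, and $(p',\varphi)$ are local coordinates on it. In these coordinates $2H=|p'|^2+|\Phi_a(\varphi)|^2+\mathrm{const}$. As $|\Phi_a(\varphi)|\ge|\sin\varphi|$, the origin is a minimum with positive-definite Hessian.
\end{proof}

\section{Proof of Theorem \ref{thmReduction}: instability}\label{instab}

Assume that $Z_a$ is passable. We lift an escape to a path at the bottom of a potential \eqref{potential}, make this bottom a smooth manifold, and follow one of its geodesics. The last step uses the lemma below. It is a consequence of the theorem of Rubin and Ungar \cite{RU}, and it is proved in the appendix. Slow motion along a manifold of minima was used to prove instability in \cite{BMP}.

\begin{lemma}\label{well}
Let $0$ be a regular value of a smooth map $\Psi\colon\R^n\to\R^l$, and let $X_0,X_1$ lie in one connected component of $\Psi^{-1}(0)$. For every $\eps>0$ there is a motion in the potential $\frac12|\Psi|^2$ which starts at $X_0$ with speed less than $\eps$ and passes within $\eps$ of $X_1$.
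\end{lemma}

\subsection{Lifting an escape}
Choose $\delta$ as in the definition of passability, and so small that $|x|$, $|a||x|^2$ and $|z_a(x)|$ are at most $1/2$ for $|x|\le\delta$. Consider $(\eps,\delta)$-escapes $x(\tau)$ with $\eps\to0$.

The function $w$ does not vanish on the compact set $Z_a\cap\{\delta/2\le|x|\le2\delta\}$. So, for small $\eps$, it is nonzero at $x(1)$, and therefore on the whole path.

By Proposition \ref{slack} and uniform continuity, the function
$$F(\tau)=f\bigl(x(\tau),\,a|x(\tau)|^2,\,z_a(x(\tau))\bigr)$$
tends to zero uniformly as $\eps\to0$. Put $\kappa=\eps+\max F$ and
$$v(\tau)=\bigl(x,\ a|x|^2,\ z_a(x),\ \sqrt{\kappa-F},\ 0\bigr).$$
Then $G_a(v(\tau))=(0,\kappa)$, and the coordinate $s$ of $v(\tau)$ is positive. Also $\kappa\to0$, $v(0)\to0$ and $|v(1)|\ge\delta$.

By Proposition \ref{lift}, $v(\tau)=\rho(t(\tau))v_0$. For small $\eps$, all coordinates of $v(\tau)$ lie in $[-1/2,1/2]$, so we can put $\varphi(\tau)=\arcsin v(\tau)$. Along the path $\gamma(\tau)=(t(\tau),\varphi(\tau))$, the map
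$$\Psi(t,\varphi)=\Phi_a(\varphi)-\rho(t)v_0=\bigl(\sin\varphi-\rho(t)v_0,\ G_a(\sin\varphi)\bigr)$$
takes the constant value $c_0=(0,0,\kappa)$.

\subsection{Passing to a regular value}\quad

\begin{statement}
The differential $\dd\Psi$ is onto at every point of $\gamma$.
\end{statement}

\begin{proof}
The differential of $\sin\varphi$ is invertible along $\gamma$. So the image of $\dd\Psi$ consists of the vectors $(v'-v'',\dd G_a(v'))$, where $v'\in V$ is arbitrary and $v''$ is tangent to the orbit at $v(\tau)$. It suffices to check that $\dd G_a$ maps the tangent space of the orbit onto $\R^{d+1}$. This tangent space contains the $(y,s)$-space, on which $\dd G_a$ is triangular with determinant $2s\ne0$.
\end{proof}

By Sard's theorem, $\Psi$ has regular values $c$ arbitrarily close to $c_0$. The vector field $\dd\Psi^{\mathrm t}(\dd\Psi\,\dd\Psi^{\mathrm t})^{-1}(c-c_0)$ is defined near $\gamma$. For $c$ close to $c_0$, its time-one flow moves $\gamma$ to an arbitrarily close path in $\Psi^{-1}(c)$.

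\subsection{Completion of the proof}
Apply Lemma \ref{well} to the map $\Psi-c$ and the endpoints of this new path. The potential $\frac12|\Psi-c|^2$ has the form \eqref{potential} with $\Phi=\Phi_a-c\in\mathcal T$. So \eqref{solution} gives a solution of the Euler equation.

Take $c$ close enough to $c_0$, and the error in Lemma \ref{well} small enough. Then this solution starts within $\eps$ of
$$\bigl(0,\ v(0),\ \Phi_a(\,\cdot+\varphi(0))-c_0\bigr),$$
and at some later time its $V$-component has norm at least $\delta/2$. The starting point tends to $M(a)$ as $\eps\to0$. Hence $M(a)$ is unstable.

\section{Proof of Theorem \ref{thmReduction}: stability}\label{stab}

Assume that $Z_a$ is not passable. Like the topological tests of \cite{Mon,PRW}, the argument uses only the conservation of the energy and of the orbits.

\subsection{The energy estimate}
Take a solution starting within $\eps$ of $M(a)$. Write it in the form \eqref{solution} with $t(0)=0$, $\varphi(0)=0$, and put $v=\rho(t)v_0$. The conserved quantity $|p|^2+|\Phi(\varphi)-v|^2$ is $O(\eps^2)$. Since $\mathcal T$ is finite-dimensional, $\sup|\Phi-\Phi_a|=O(\eps)$. Consequently, uniformly in time,
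\begin{equation}\label{estimate}
p=O(\eps),\qquad v=\sin\varphi+O(\eps),\qquad G_a(\sin\varphi)=O(\eps).
\end{equation}
The distance from the solution to $M(a)$ is thus $O(\eps+|\varphi|)$. It remains to show that, for each $\delta\in(0,1)$ and all sufficiently small $\eps$, the norm $|\varphi|$ never reaches $\delta$.

\subsection{Completion of the proof}
Suppose that $|\varphi|$ reaches $\delta$ for a sequence of solutions with $\eps\to0$. Stop each of them at the first such moment. By \eqref{estimate} and compactness, the paths $\varphi(\tau)$ uniformly approach the compact set
$$\Sigma=\{\varphi:\ |\varphi|\le\delta,\ G_a(\sin\varphi)=0\}.$$

Let $\varphi\in\Sigma$ and $\sin\varphi=(x,y,z,s,x_*)$. Then $y=a|x|^2$, $s=x_*=0$ and $f(x,y,z)=0$. By Proposition \ref{slack}, $x\in Z_a$. Moreover, $x=0$ implies $y=0$ and $z=0$, so that $\varphi=0$. Hence there is $\delta'>0$ such that $|x|\ge2\delta'$ on $\Sigma\cap\{|\varphi|\ge\delta/2\}$.

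Now consider the $x$-component of $v(\tau)$. It is an orbit path which starts within $O(\eps)$ of the origin. By \eqref{estimate}, it stays within $o(1)$ of $Z_a$, and for small $\eps$ it ends at a point of norm greater than $\delta'$. Cut at the first point of norm $\delta'$, it becomes an $(o(1),\delta')$-escape. This contradicts the assumption, and Theorem \ref{thmReduction} is proved.

\section{Proof of Theorem \ref{thmMaze}: the maze of a counter machine}\label{machine}

The maze works like the escapement of a clock. The coordinate $w$ can grow only while a certain wheel turns. The wheel can make one half-turn at the initial state of a computation, and the other half-turn at the final state. So a full turn certifies that the computation halts.

Storing unbounded integers in bounded real coordinates is a standard device of analog computation, see e.g.\ \cite{AMP}. Counter machines are also the starting point of \cite{Kor}. The idea of linking undecidability with the connectivity of sublevel sets appears in the work of Nabutovsky and Weinberger \cite{NW}.

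\subsection{Counter machines}
A machine with $\nu$ counters is a finite directed graph with a set of states $Q$ and two distinguished states $\alpha\ne\beta$. Each edge carries a label $l^+$, $l^-$ or $l^0$, where $1\le l\le\nu$. A configuration is a pair $(q,\bn)\in Q\times\N^\nu$. A \emph{move} changes the state along an edge, according to these rules:
\begin{itemize}
\item an edge $l^+$ is always available, and increases $n_l$ by one;
\item an edge $l^-$ is available if $n_l>0$, and decreases $n_l$ by one;
\item an edge $l^0$ is available if $n_l=0$, and leaves $\bn$ unchanged.
\end{itemize}
We require that at most one move is available from each configuration, and that no edge leaves $\beta$. The machine \emph{accepts} $\bn$ if its moves lead from $(\alpha,\bn)$ to $(\beta,0)$.

Counter machines compute all partial recursive functions \cite{Min}. Hence, for every recursively enumerable $R\subset\N^{d+2}$, there is a machine with $\nu\ge d+2$ counters which accepts exactly $R\times\{0\}$. It checks that the extra counters are zero, runs a program which halts exactly on $R$, and then empties all counters. We may assume that the graph has no loops and that two states are joined by at most one edge. To achieve this, follow every edge by two new edges labelled $1^+$ and $1^-$.

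Put
$$\theta=e^{2\pi i\sqrt2},\qquad \sigma(a)=\frac{1+i\sqrt2\,a}{1-i\sqrt2\,a}\quad(a\in\R).$$
The powers $\theta^n$, $n\in\N$, are dense in the unit circle, and $\sigma$ is a homeomorphism of $\R$ onto the unit circle without $-1$. Fix a machine for the recursively enumerable set
$$R=\bigl\{(n_1,\dots,n_d,m_j,j):\ j\ge1,\ \ |\theta^{n_l}-\sigma(r_{jl})|<1/j\ \text{ for }l=1,\dots,d\bigr\},$$
where $r_{jl}$ are the coordinates of $r_j$. Every $j\ge1$ occurs in some element of $R$.

\subsection{The graph of configurations}
Define a graph $\widetilde\Gamma\subset\R^Q\times\R^\nu$ with vertices $(\be_q,2\pi\bn)$, where $q\in Q$ and $\bn\in\Z^\nu$. For each edge $q\to q'$ of the machine and each $\bn\in\Z^\nu$, it contains the arc
$$\lambda\mapsto\bigl((1-\lambda)\be_q+\lambda\be_{q'},\ \ 2\pi\bn+4\eta\arg(1-\lambda+i\lambda)\,\be_l\bigr),\qquad 0\le\lambda\le1.$$
Here $\eta=1,-1,0$ for the labels $l^+,l^-,l^0$ respectively. The function $4\arg(1-\lambda+i\lambda)$ is a diffeomorphism of $[0,1]$ onto $[0,2\pi]$. Different arcs meet only at common endpoints.

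Let $\Gamma\subset\widetilde\Gamma$ consist of the vertices with $\bn\in\N^\nu$ and the arcs which correspond to moves.

\begin{statement}\label{graph}
The distances between different connected components of $\Gamma$ have a positive lower bound. A vertex $(\be_\alpha,2\pi\bn)$ lies in the component of $(\be_\beta,0)$ if and only if $\bn\in R\times\{0\}$.
\end{statement}

\begin{proof}
The graph $\widetilde\Gamma$ consists of the translates of finitely many compact cells by the lattice $2\pi\Z^\nu$. So the distances between its disjoint cells are bounded below, which gives the first claim.

Suppose that a move leads from one configuration to another. It is the only move available, and the first configuration is not $(\beta,0)$. So the machine reaches $(\beta,0)$ from one of the two if and only if it does so from the other. This gives the second claim.
\end{proof}

\subsection{The maze}
Let $V_0=\R\times\R^Q\times\Complex^{\nu+1}\times\R^\nu\times\Complex^d$. Write a point with $w\ne0$ as
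$$x=w\cdot(1,c,u,\xi,\zeta),\qquad u=(u_0,u_1,\dots,u_\nu),$$
and call $(w,c,u,\xi,\zeta)$ its \emph{normalized coordinates}. An element $(t_0,\dots,t_\nu;\bar t\,)\in\R^{\nu+1}\times\R^Q$ acts by
\begin{equation}\label{action}
w\mapsto e^{t_0}w,\qquad c\mapsto c+\bar t,\qquad u_l\mapsto e^{it_l}u_l,\qquad \xi_l\mapsto e^{-t_l}\xi_l,\qquad \zeta_l\mapsto e^{i\sqrt2\,t_l}\zeta_l.
\end{equation}
This action is linear in $x$. We use the real basis $1,i$ in each $u$-plane and the real basis $1,i\sqrt2$ in each $\zeta$-plane. Then the generators of the action are commuting integer matrices.

Let $Y_a$ be the set of normalized coordinates such that
$$0<w\le1,\qquad |u_l|=1,\qquad 0\le\xi_l\le1,\qquad|\zeta_l|=1\qquad\text{for all }l,$$
and at least one of the following conditions holds.
\begin{itemize}
\item[(A)] $\operatorname{Im}u_0\ge0$, $\ c=\be_\alpha$, $\ u_1=\dots=u_\nu=1$, $\ \xi_{d+1}\ge w$, $\ \xi_{d+2}=0$, and $\zeta_l=\sigma(a_l)$ for all $l$.
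\item[(B)] $\operatorname{Im}u_0\le0$, $\ c=\be_\beta$, $\ u_1=\dots=u_\nu=1$, and all $\xi_l$ and $\zeta_l$ equal $1$.
\item[(C)] $u_0=\pm1$, and $c=(1-\lambda)\be_q+\lambda\be_{q'}$ for an edge $q\to q'$ and some $\lambda\in[0,1]$. If the label of this edge is $l^0$, then $u_1=\dots=u_\nu=1$ and $\xi_l=1$. If it is $l^\pm$, then
$$u_l\,(1-\lambda\mp i\lambda)^2=(1-\lambda\pm i\lambda)^2,$$
and the others among $u_1,\dots,u_\nu$ equal $1$.
\end{itemize}
Let $Z_a$ consist of the origin and the points whose normalized coordinates belong to $Y_a$. There is an integer $C$, independent of $a$, such that $w\le|x|\le Cw$ on $Z_a$.

In the chosen bases, each case above is a system of rational polynomial equations and non-strict inequalities in $a$ and the normalized coordinates. (In (C) we have $\lambda=c_{q'}$, and in (A) we clear the denominator of $\sigma$.) Multiply them by even powers of $w$ to obtain polynomials in $x$, and add the inequalities $w\ge0$ and $|x|^2\le C^2w^2$. Together with the set $\{x=0\}$, the resulting systems describe $Z$. So $Z$ is a maze.

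\subsection{A convergent subsequence gives escapes}
Let $(m_j,r_j)\to(m,a)$ along a subsequence. We may assume that $m_j=m$ along it. Put $\delta=e^{-2\pi m}$. For an index $j$ of the subsequence, choose an accepted vector $\bn=(n_1,\dots,n_d,m,j,0,\dots,0)$.

Start at the point where $w=\delta e^{-2\pi j}$, $c=\be_\beta$, and all $u_l,\xi_l,\zeta_l$ equal $1$. Move it by the action \eqref{action}, repeating the following cycle $j$ times.
\begin{enumerate}
\item Move $(c,t_1,\dots,t_\nu)$ along $\Gamma$ from $(\be_\beta,0)$ to $(\be_\alpha,2\pi\bn)$.
\item Increase $t_0$ by $\pi$.
\item Return along $\Gamma$ to $(\be_\beta,0)$.
\item Increase $t_0$ by $\pi$.
\end{enumerate}
Each cycle multiplies $w$ by $e^{2\pi}$. Thus $w\le\delta$ throughout, and $w=\delta$ at the end.

During steps 1 and 3 the point lies in $Y_a$ by (C), and during step 4 by (B). During step 2 we have
$$\xi_{d+1}=\delta\ge w,\qquad \xi_{d+2}=e^{-2\pi j},\qquad \zeta_l=\theta^{n_l}.$$
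So (A) holds up to errors in $\xi_{d+2}$ and $\zeta$ which tend to zero as $j\to\infty$. Cut at the first point of norm $\delta$, these paths are $(\eps,\delta)$-escapes with $\eps\to0$. Hence $Z_a$ is passable.

\subsection{Escapes give a convergent subsequence}
Consider $(\eps,\delta)$-escapes along $Z_a$ with $\delta$ fixed and $\eps\to0$. The constants in $O(\eps)$ below depend on $\delta$, but not on the path.

Put $\delta_1=\delta/(2C)$ and $\delta_0=e^{-2\pi}\delta_1$. For small $\eps$, an escape begins with $w<\delta_0$ and ends with $w\ge\delta_1$. Keep only the part after the last moment when $w=\delta_0$. On this part, the normalized coordinates are within $O(\eps)$ of $Y_a$.

By \eqref{action}, $\arg u_0$ and $\log w$ change by the same amount, which is at least $2\pi$. So the path contains points $x^+$ and $x^-$ with $\arg u_0=\pi/2$ and $\arg u_0=-\pi/2$ respectively. A point of $Y_a$ close to $x^+$ must satisfy (A), and a point close to $x^-$ must satisfy (B).

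Count the parameters $t_l$ from the moment when the path is at $x^-$. By (B) and \eqref{action}, along the whole path
\begin{equation}\label{calibration}
u_l=e^{it_l}(1+O(\eps)),\qquad \xi_l=e^{-t_l}(1+O(\eps)),\qquad \zeta_l=e^{i\sqrt2\,t_l}(1+O(\eps))\qquad(l\ge1).
\end{equation}
The factors $1+O(\eps)$ are the values at $x^-$. They are constant, so errors do not accumulate, however long the path is.

\begin{statement}\label{shadow}
The path $(c,t_1,\dots,t_\nu)$ stays within $O(\eps)$ of $\Gamma$.
\end{statement}

\begin{proof}
Fix a point of the path, and take a point $(w',c',u',\xi',\zeta')\in Y_a$ within $O(\eps)$ of it. By \eqref{calibration}, we can write $u'_l=e^{it'_l}$ with $t'_l=t_l+O(\eps)$, $1\le l\le\nu$. The definition of $Y_a$ shows that $(c',t')\in\widetilde\Gamma$.

Since $\xi'_l\le1$, formula \eqref{calibration} gives $t'_l\ge-O(\eps)$. In particular, every $t'_l$ which belongs to $2\pi\Z$ is nonnegative. So, if $(c',t')$ is a vertex, it lies in $\Gamma$. Otherwise it is interior to an arc, and (C) holds for the corresponding edge.

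If the label is $l^0$, then $\xi'_l=1$, so $t'_l=O(\eps)$. As $t'_l\in2\pi\Z$, we get $t'_l=0$. The arc is then a move.

Let the label be $l^\pm$. If $t'_l>0$, then both ends of the arc have nonnegative counters, so it is a move. If $t'_l<0$, then $t'_l=O(\eps)$. In this case $(c',t')$ is within $O(\eps)$ of the end of the arc with $n_l=0$, which is a vertex of $\Gamma$.
\end{proof}

At $x^-$, the path $(c,t_1,\dots,t_\nu)$ is within $O(\eps)$ of $(\be_\beta,0)$. At $x^+$, by (A) and \eqref{calibration}, it is within $O(\eps)$ of $(\be_\alpha,2\pi\bn)$ for some $\bn\in\N^\nu$. For small $\eps$, Propositions \ref{graph} and \ref{shadow} show that these two vertices lie in one component of $\Gamma$. Therefore
$$\bn=(n_1,\dots,n_d,m_j,j,0,\dots,0)\in R\times\{0\}$$
for some $j=j(\eps)$. The remaining conditions in (A) now read
$$e^{-2\pi m_j}\ge\delta_0-O(\eps),\qquad e^{-2\pi j}=O(\eps),\qquad \theta^{n_l}=\sigma(a_l)+O(\eps).$$
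So, as $\eps\to0$, the numbers $m_j$ stay bounded and $j\to\infty$. By the definition of $R$, we also get $\sigma(r_{jl})\to\sigma(a_l)$, that is, $r_j\to a$. Along a subsequence $m_j$ is constant. Theorem \ref{thmMaze} is proved.

\section{Proof of Theorems \ref{thmDomains}, \ref{thmDecision} and \ref{thmSuslov}}\label{proofs}

Theorems \ref{thmReduction} and \ref{thmMaze} assign an admissible family to every computable sequence. It remains to choose the sequences.

\subsection{Stability domains}
Let $O_m$ be the set of $a$ such that $M(a)$ has a neighborhood whose forward orbit has diameter at most $1/m$. This set is open, and the stability domain is $\bigcap_{m\ge1}O_m$. This proves the first part of Theorem \ref{thmDomains}.

For the second part, let $B_1,B_2,\dots$ be a computable list of all open balls in $\R^{d+1}$ with rational centers $o_k$ and rational radii $\varrho_k$. For $I\subset\{1,2,\dots\}$, put $b(I)=\sum_{k\in I}3^{-k}$. The map $I\mapsto b(I)$ is a homeomorphism of the space of subsets, with the product topology, onto a compact subset of $\R$.

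Form a computable sequence in $\N\times\Q^{d+1}$ in stages. At stage $l\ge1$, list the finitely many triples $(m,r,b(I))$ such that
$$m\le l,\qquad r\in l^{-1}\Z^d,\qquad |r|\le l,\qquad I\subset\{1,\dots,l\},$$
and $|(m,r)-o_k|\ge\varrho_k-d/l$ for all $k\in I$.

The limits of its subsequences are exactly the triples $(m,a,b(I))$ such that $m\in\N$ and $(m,a)\notin\bigcup_{k\in I}B_k$. Indeed, such a triple is approximated at stage $l$ by taking a grid point $r$ nearest to $a$ and the set $I\cap\{1,\dots,l\}$. Conversely, the last coordinate of any limit has the form $b(I)$. Each $k\in I$ belongs to almost all of the approximating sets, so $|(m,a)-o_k|\ge\varrho_k$.

Let $M(a,b)$ be the admissible family of this sequence. Given a $G_\delta$ set $S$, write $\R^d\setminus S=\bigcup_{m\in\N}F_m$ with $F_m$ closed. The set $\bigcup_m\{m\}\times F_m$ is closed in $\R^{d+1}$, so its complement is $\bigcup_{k\in I}B_k$ for some $I$. Then $M(a,b(I))$ is unstable if and only if $a\in F_m$ for some $m$. Theorem \ref{thmDomains} is proved.

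\subsection{The decision problem}
In Theorem \ref{thmDecision}, the implication $3\Rightarrow2$ is trivial.

The implication $2\Rightarrow1$ is the usual count of quantifiers (cf.\ \cite{GKC}). By continuity, $M(a)$ is stable if and only if for every $m\ge1$ there is $l\ge1$ such that, for all rational initial values $M'(0)$ and rational $\tau\ge0$,
$$|M'(0)-M(a)|<1/l\quad\Longrightarrow\quad|M'(\tau)-M(a)|\le1/m.$$
The energy gives an explicit bound on the solution, so $M'(\tau)$ can be computed to any prescribed accuracy. A violation of the last inequality is therefore detected in finitely many steps, and the condition is of class $\Pi^0_3$.

To prove $1\Rightarrow3$, let $S=\{a:\forall m\,\exists l\,\forall k\ P(a,m,l,k)\}$. Consider the triples $(a,m,l)$ such that for every $l'\le l$ there is $k$ for which $P(a,m,l',k)$ fails. They form a recursively enumerable set. Enumerate it without repetitions, writing down $(m,a)$ for each triple. To make the sequence infinite, also write down $(j,0)$ at the $j$th step of this computation.

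A pair $(m,a)$ occurs infinitely often if and only if for every $l$ there is $k$ for which $P(a,m,l,k)$ fails. So the admissible family of this sequence is unstable exactly at the points of $\N\setminus S$. Theorem \ref{thmDecision} is proved.

\subsection{The Suslov problem}
We split the Euler equation into three-dimensional tops. Such decompositions of energy-preserving quadratic systems go back to Obukhov and Gluhovsky \cite{Glu}; see also Tao \cite{Tao} for a related embedding theorem.

Choose a rational basis of $\g$ in which $2H=\sum h_jy_j^2$, where $y_j$ are the coordinates of $\Omega$. Let $c_{jk}^l$ be the structure constants. With $x_j$ the coordinates of $X$, equation \eqref{euler} reads
\begin{equation}\label{coordinates}
\sum_jh_j\dot y_jx_j=\sum_{j<k}\sum_lh_lc_{jk}^l\,y_l\,(y_jx_k-y_kx_j).
\end{equation}
For a three-dimensional body with mass tensor $\operatorname{diag}(J_1,J_2,J_3)$ and angular velocity $\omega$, the pairing of $[M,\Omega]$ with a test vector $\xi$ is
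$$T_J(\omega,\xi)=(J_3-J_2)\,\omega_2\omega_3\xi_1+(J_1-J_3)\,\omega_3\omega_1\xi_2+(J_2-J_1)\,\omega_1\omega_2\xi_3.$$
This expression is linear in $J$, and it changes sign under $(\omega,\xi)\mapsto(-\omega,-\xi)$. For $J=(h,h,h-c)$ it equals $c\,\omega_3(\omega_1\xi_2-\omega_2\xi_1)$.

We define a block-diagonal matrix $\Omega(y)$, linear in $y$, and let $D$ be the set of its values. For each triple $(j,k,l)$ in \eqref{coordinates}, take two $3\times3$ blocks. Their angular velocities are $\pm(y_j,y_k,y_l)$, and their mass tensors $J^\pm$ satisfy
$$J^+-J^-=(h,\ h,\ h-h_lc_{jk}^l).$$
Since $J^-$ and $h$ are free, all entries of all these tensors can be made positive, rational and pairwise distinct. With the test matrix $\Omega(x)$, the forms $T$ of these blocks add up to the right-hand side of \eqref{coordinates}.

The doubled kinetic energy of these blocks has the form $\sum\kappa_jy_j^2$. Fix a large integer $L$. For each $j$, add a $2\times2$ block with angular velocity $y_j$ and with $J_1+J_2=Lh_j-\kappa_j$. Its two entries can again be taken positive, rational and different from all others. These blocks do not contribute to $[M,\Omega]$, and they make the map $y\mapsto\Omega(y)$ injective.

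Equation \eqref{suslov} is now \eqref{coordinates} with the left-hand side multiplied by $L$. Theorem \ref{thmSuslov} is proved.

\section*{Appendix: proof of Lemma \ref{well}}

The manifold $\Psi^{-1}(0)$ is closed in $\R^n$, hence complete. By the Hopf--Rinow theorem, it contains a geodesic $\gamma$ with $\gamma(0)=X_0$ and $\gamma(1)=X_1$. Let $X$ solve
$$X''=-\eps^{-2}\,\dd\Psi^{\mathrm t}\,\Psi(X),\qquad X(0)=\gamma(0),\qquad X'(0)=\gamma'(0).$$
Then $X(\eps\tau)$ is a motion in the potential $\frac12|\Psi|^2$ with initial speed $\eps|\gamma'(0)|$. So it suffices to show that $X\to\gamma$ on $[0,1]$ as $\eps\to0$.

Put $y=\Psi(X)$. The quantity $|X'|^2+\eps^{-2}|y|^2$ is conserved, so $X'=O(1)$ and $y=O(\eps)$. For small $\eps$, the curve $X$ therefore stays in a fixed compact set on which $\dd\Psi$ is onto. On this set $S=\dd\Psi\,\dd\Psi^{\mathrm t}$ is uniformly positive-definite.

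Let $P$ be the orthogonal projector onto $\ker\dd\Psi$, and put $Y=PX'$. Since $PX''=0$, we have
\begin{equation}\label{XY}
Y'=\dd P(X')\,X'=O(1),\qquad X'-Y=\dd\Psi^{\mathrm t}S^{-1}y'=O(|y'|).
\end{equation}
Thus $b=\dd^2\Psi(Y,Y)$ and its derivative $b'$ are bounded, and
$$y''=-\eps^{-2}Sy+\dd^2\Psi(X',X')=-\eps^{-2}Sy+b+O(|y'|).$$

Consider $\mathcal E=|y'|^2+\eps^{-2}\langle Sy,y\rangle-2\langle b,y\rangle$. It vanishes initially, and
$$\mathcal E'=O(|y'|^2)+\eps^{-2}\langle S'y,y\rangle-2\langle b',y\rangle\le\mathrm{const}\cdot\mathcal E+O(\eps).$$
Gronwall's inequality gives $\mathcal E\le O(\eps)$ on $[0,1]$, so $y'=O(\sqrt\eps)$. By \eqref{XY},
$$X'=Y+O(\sqrt\eps),\qquad Y'=\dd P(Y)\,Y+O(\sqrt\eps).$$
Since $\gamma'=P\gamma'$ and $P\gamma''=0$, the pair $(\gamma,\gamma')$ solves this system without the error terms, with the same initial values. A second application of Gronwall's inequality gives $X-\gamma=O(\sqrt\eps)$. The lemma is proved.

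\end{document}
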